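# A branching representation of Navier–Stokes flows without smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ossiander represented solutions of the three-dimensional Navier–Stokes equations with small data as expectations of bounded functionals of a finite random tree. We remove the smallness assumption. The trees have finite size moments of all orders, and the expectation gives a necessary and sufficient condition for the existence of a dominated solution. For decaying data of any size we also construct one cascade, using no information about the solution, which represents the flow on its whole lifespan and explodes exactly from the blow-up time on. We determine the order of the optimal tree size, and we enlarge Ossiander's small-data threshold by a factor of 11.

## 1. Introduction

### 1.1 Previous results

Consider on $\mathbb R^3$
$$\partial_tu+u\cdot\nabla u=\nu\Delta u-\nabla p+g,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u_0 .$$
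Let $h>0$ be locally square integrable, let $\tilde h\ge0$, and suppose
$$\int h^2(x-y)|y|^{-2}dy\le h(x),\qquad \int\tilde h(x-y)|y|^{-1}dy\le h(x).\tag{1}$$
Ossiander [O, Theorem 1.1] proved that if $|e^{\nu t\Delta}u_0|<\pi\nu h/11$ and $|g|<(\pi\nu)^2\tilde h/11$, then there is a global solution $u=h\,\mathbb E\Xi$. Here $\Xi$ is a functional of an almost surely finite tree, $|\Xi|<2\pi\nu/11$, and $u$ is unique among solutions with $|u|<2\pi\nu h/11$. This is the physical-space counterpart of the Fourier cascades of Le Jan–Sznitman [LS] and Bhattacharya et al. [B].

The best related results known to me are the following.

- Dascaliuc, Pham and Thomann [DPT] obtain integrable cascades for small data in critical Fourier–Besov spaces, and for large data on a short time interval. They compare with Montgomery-Smith's scalar equation [MS], which can blow up when the flow does not.
- Lemarié-Rieusset [LR] develops pointwise majorization deterministically, with space-time majorants and small data. The largest standard critical space for small initial data is $BMO^{-1}$ (Koch–Tataru [KT]).
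- Blömker, Romito and Tribe [BRT] pose the problem of removing smallness from branching representations. They obtain global representations as limits of expectations over pruned trees, for a quadratic ODE and for Burgers' equation.
- The formula of Constantin–Iyer [CI] holds for large smooth solutions, but its drift is the unknown $u$. The branching paths of Yaacoub et al. [Y] take the pressure gradient as an input.

To my knowledge, no exact representation by finite trees was known for general large Navier–Stokes flows beyond a short time.

### 1.2 Setting

The substitution $u(x,t)=\nu\tilde u(x,\nu t)$ reduces to $\nu=1$, which we assume except in the statement of Theorem 5. Write $z=(x,t)$, $D_T=\mathbb R^3\times(0,T]$ and $D_\infty=\mathbb R^3\times(0,\infty)$.

Let $O(y,s)$ be the kernel of $e^{s\Delta}\mathcal P$, where $\mathcal P$ is the Leray projection. Let $Q(y,s)$ be the symmetric bilinear map with $Q(v,v)=-(v\cdot\nabla_y)O\,v$, and let $k=\|Q\|$ be its norm. Kernels and functions are extended by zero to negative times, and $*$ is space-time convolution unless indicated.

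For divergence-free $u_0$, a *solution* is a solution of
$$u=a+B(u),\qquad a=e^{t\Delta}u_0+O*g,\qquad B(u)(z)=\int Q(z-w)\big(u(w),u(w)\big)\,dw.\tag{2}$$
This is the integral equation of [O, Proposition 2.1], whose locally square integrable solutions are weak solutions.

If $a$ is bounded, the usual contraction argument gives a maximal time $T^*\in(0,\infty]$ and a unique solution bounded on each $D_t$, $t<T^*$. If $T^*<\infty$, this solution is unbounded as $t\uparrow T^*$.

A *sampler* is a Borel family of random vectors $A(z)$ with
$$\mathbb EA(z)=a(z),\qquad |A(z)|\le\bar a(z),$$
where $\bar a$ is a known function. One may take $A=a$. Alternatively, if $|u_0|\le h_0$ and $|g|\le g_0$, importance sampling of the two integrals in $a$ gives a sampler that reads one value of $u_0$ and one value of $g$, with
$$\bar a=e^{t\Delta}h_0+\|O\|*g_0 .$$
Theorem 1.1 of [O] evaluates the first integral exactly and samples the second.

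A *cascade* is a recursive random rule. Each vertex uses fresh randomness, calls the sampler at most once, creates finitely many children, and returns a Borel function of the results. We write $N$ for the total number of vertices. **The data enter only through the sampler.** Without such a restriction, the formula $u=h\,\mathbb E\Xi$ would be vacuous.

**Definition.** Let $T\le\infty$. A Borel function $h:D_T\to(0,\infty]$, finite a.e., is a *majorant* with parameters $\Lambda\ge1$ and $J\in\mathbb N$ if:

- **(M1)** $\bar a+k*h^2\le\Lambda h$ on $D_T$.
- **(M2)** $D_T$ splits into $J$ consecutive slabs $S_j=\mathbb R^3\times(t_{j-1},t_j]$, the last possibly unbounded, such that $k*(1_{S_j}h^2)\le h/6$ on $S_j$.

Both $\Lambda$ and $J$ may be arbitrarily large. Pointwise statements involving $h$ refer to points where $h<\infty$. Under Ossiander's hypotheses, $\frac{2\pi}3h$ is a majorant with $J=1$, by (3) below.

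### 1.3 Results

**Theorem 1 (no smallness).** For every majorant $h$ there is a cascade $\Xi(z)$, $z\in D_T$, with the following properties.

1. The law of the tree depends only on $h$, $\Lambda$ and the slabs.
2. For all $z$ and $1\le q<\infty$, we have $|\Xi(z)|\le2$ and $\|N(z)\|_q\le(C_q\Lambda^4)^J$.
3. A solution with $|u|\le h$ on $D_T$ exists if and only if $|\mathbb E\Xi|\le1$ on $D_T$. In that case it is unique, and $u=h\,\mathbb E\Xi$.

**Corollary 2.** Theorem 1 applies in each of the following cases.

- **(a)** If $T<\infty$ and $\bar a$ is bounded, every constant $M>0$ is a majorant. Thus every bounded solution is represented.
- **(b)** Let $g=0$ and $|u_0|\le h_0=b(1+|x|)^{-2}$, with $b$ arbitrary. Then $M(1+|x|+\sqrt t)^{-2}$ is a majorant on $D_\infty$ for every $M>0$. If $T^*=\infty$, it dominates $u$ for all large $M$.
- **(c)** If $T\le\infty$ and $\bar a\in L^5(D_T)$, every solution in $L^5(D_T)$ is dominated by a majorant with $\Lambda=J\le C(1+\|u\|_5+\|\bar a\|_5)^5$.

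In (b), every global solution is represented with bounds on the functional and on the tree size that are uniform for all time. Case (c) covers Kato's solutions [K] with arbitrary $L^3$ data, although there the weight is built from $|u|$. The next theorem needs no bound on $u$ at all.

**Theorem 3 (representation up to blow-up).** Suppose $\bar a(x,t)\le b(1+|x|)^{-\sigma}$ for some $b<\infty$ and $\sigma>0$. There is a cascade $X(x,t)$, whose rule depends only on $b,\sigma,x,t$, with the following properties.

1. If $t<T^*$, then $u(x,t)=\mathbb EX(x,t)$, and $\sup_x\mathbb E(|X|^q+N^q)<\infty$ for every $q<\infty$.
2. If $t\ge T^*$, then $\mathbb P(N=\infty)\ge1/2$ for every $x$.

By (3), the hypothesis holds whenever $|u_0|\le C(1+|x|)^{-1}$ and $|g|\le C(1+|x|)^{-4}$, with any $C$. This includes all Schwartz data. The finite-time blow-up with smooth compactly supported force announced by OpenAI (see Lei–Ren [LeR, Corollary 1.3]) falls under case 2. Our proofs do not use that result.

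The exponential growth of the trees is unavoidable. Let $\mathcal C(M,T)$ be the class of divergence-free Borel data with $|u_0|\le M$ and $|g|\le M^3$ that have a solution with $|u|\le M$ on $D_T$. For these forces $O*g$ means $\int_0^te^{(t-s)\Delta}g(s)\,ds$.

Consider all randomized procedures that read point values of the data, possibly adaptively, and return $X$ with $|X|\le2M$ and $\mathbb EX=u(0,T)$ for all data in $\mathcal C(M,T)$. Let $\mathcal N(M,T)$ be the infimum of their worst-case expected numbers of readings.

**Theorem 4 (optimal cost).** There are absolute constants $c,C>0$ such that
$$c\,e^{cM^2T}\le\mathcal N(M,T)\le e^{CM^2T}\qquad\text{whenever }M^2T\ge1 .$$

**Theorem 5 (the small-data constant).** Let $(h,\tilde h)$ be as in (1), let $\theta\in[0,1]$, and suppose
$$|e^{\nu t\Delta}u_0|\le\theta\pi\nu h,\qquad |g|\le4(1-\theta)(\pi\nu)^2\tilde h .$$
Then there is a global solution $u=h\,\mathbb E\Xi$, where $\Xi$ is an almost surely finite cascade with $|\Xi|\le2\pi\nu$. It is unique among solutions with $|u|\le2\pi\nu h$.

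For large data, these theorems represent solutions and characterize their existence. They do not prove global regularity for a new class of large data, and we make no claim about general unbounded $BMO^{-1}$ data.

**Method.** In a multiplicative cascade the range of the samples grows with each generation, even when their mean stays bounded. Between slabs we insert an operation that shrinks the range and keeps the mean exactly. It is a vector-valued relative of the Bernoulli factories of Keane–O'Brien [KO] and Nacu–Peres [NP]. Within one slab we follow [LS, O].

## 2. The exact norm of the kernel

Put $r=|y|$, $e=y/r$, and
$$\Gamma=(4\pi s)^{-3/2}\exp(-r^2/4s),\qquad \bar\Gamma=3r^{-3}\int_0^r\rho^2\Gamma(\rho,s)\,d\rho,\qquad \beta=\frac{\bar\Gamma-\Gamma}{r}.$$

**Lemma 6.** We have $\|O\|=\frac23\bar\Gamma$ and $k=2\beta$. Consequently
$$\int_0^\infty\|O\|\,ds=\frac1{4\pi|y|},\qquad \int_0^\infty k\,ds=\frac1{4\pi|y|^2},\tag{3}$$
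$$\int_{\mathbb R^3}k\,dy=\frac4{\sqrt{\pi s}},\qquad k\le C(|y|+\sqrt s)^{-4}.\tag{4}$$

*Proof.* Primes denote radial derivatives. We have $O=\Gamma I+\nabla^2\Phi$, where $-\Delta\Phi=\Gamma$ and so $\nabla\Phi=-y\bar\Gamma/3$. Since $\bar\Gamma'=-3\beta$,
$$O=(\Gamma-\bar\Gamma/3)I+(\bar\Gamma-\Gamma)\,e\otimes e .$$
The eigenvalues are $2\bar\Gamma/3$ and $\Gamma-\bar\Gamma/3$. As $0\le\Gamma\le\bar\Gamma$, the norm is $2\bar\Gamma/3$.

Let $\alpha=-\Gamma'=r\Gamma/(2s)$. Write a unit vector as $v=ce+v_\perp$ with $v_\perp\perp e$. Differentiating the formula for $O$ gives
$$Q(v,v)=(\alpha-2\beta)\,c\,v_\perp+\beta(3c^2-1)\,e .$$
Integration by parts and the monotonicity of $\Gamma$ give
$$\beta=\frac1{2sr^4}\int_0^r\rho^4\Gamma(\rho,s)\,d\rho\ \ge\ \frac\alpha5 .\tag{5}$$
Hence $|\alpha-2\beta|\le3\beta$, and
$$|Q(v,v)|^2\le\beta^2\big(9c^2(1-c^2)+(3c^2-1)^2\big)=\beta^2(1+3c^2)\le4\beta^2,$$
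with equality at $v=e$. A real symmetric bilinear form has the same norm as its quadratic form. Applying this to $n\cdot Q$ for unit vectors $n$ gives $k=2\beta$.

From $\int_0^\infty\Gamma\,ds=1/(4\pi r)$ we get $\int_0^\infty\bar\Gamma\,ds=3/(8\pi r)$, which proves (3). By (5) and Fubini's theorem,
$$\int k\,dy=\frac{4\pi}s\int_0^\infty\rho^3\Gamma\,d\rho=\frac4{\sqrt{\pi s}} .$$
Finally, (5) gives $k\le C\min(rs^{-5/2},r^{-4})$, which completes (4). ∎

## 3. Shrinking the range without changing the mean

The first lemma combines Fourier inversion with the Poisson estimator of an exponential [BPRF]. A similar combination is used in randomized quantum algorithms [WBC].

**Lemma 7.** Let $f\in C_c^\infty(\mathbb R^d;\mathbb R^{d'})$ and $L\ge1$. There is a rule that uses $n$ independent copies of any random vector $Y$ with $|Y|\le L$ and returns $F$ with
$$\mathbb EF=f(\mathbb EY),\qquad |F|\le C_f,\qquad \|n\|_q\le C_{f,q}L^2 .$$
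The integer $n$ is drawn independently of the copies, and $C_f$ does not depend on $L$.

*Proof.* Assume $f\not\equiv0$. Write $f(m)=\int e^{i\xi\cdot m}\hat f(\xi)\,d\xi$ and $c=\int|\hat f|$. Draw $\xi$ with density $|\hat f|/c$, and put $\lambda=1+L^2|\xi|^2$. Draw a Poisson variable $n$ with mean $\lambda+1$, and set
$$P=e\prod_{j=1}^n\frac{\lambda+i\,\xi\cdot Y_j}{\lambda+1},\qquad F=\operatorname{Re}\Big(cP\,\frac{\hat f(\xi)}{|\hat f(\xi)|}\Big).$$
Since $|\lambda+i\xi\cdot Y_j|^2\le\lambda^2+\lambda$, we have $|P|\le e$. Thus $|F|\le C_f:=ec$.

The Poisson generating function gives $\mathbb E(P\mid\xi)=e^{i\xi\cdot\mathbb EY}$, so $\mathbb EF=f(\mathbb EY)$. Finally, $\|n\|_q\le C_q\|\lambda+1\|_q\le C_{f,q}L^2$, because $\hat f$ is a Schwartz function. ∎

**Lemma 8 (range reduction).** Let $L\ge1$. There is a rule that uses $n$ independent copies of any $Y\in\mathbb R^3$ with $|Y|\le L$ and returns $Z$ with $|Z|\le4/3$ such that
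$$\min\big(|\mathbb EY|,|\mathbb EZ|\big)\le\tfrac76\quad\Longrightarrow\quad\mathbb EZ=\mathbb EY.\tag{6}$$
The integer $n$ is independent of the copies, and $\|n\|_q\le C_qL^4$.

*Proof.* Fix $\chi\in C_c^\infty(\mathbb R^3;[0,1])$ equal to $1$ on the closed unit ball. Put $f(x)=\chi(x)x$ and $\delta=1/(24C_f)$. Since $C_f\ge\sup|f|\ge1$, we have $\delta\le1/24$.

Let $\Pi$ be the nearest-point projection onto the closed ball of radius $5/4$. Let $\bar Y$ be the average of $\lceil L^2/\delta^2\rceil$ copies of $Y$, and put $m=\mathbb EY$ and $p=\mathbb E\,\Pi\bar Y$. Since $\Pi$ is 1-Lipschitz,
$$|p-\Pi m|\le\mathbb E|\bar Y-m|\le\delta .$$

Apply Lemma 7 to fresh copies of $(\bar Y-\Pi\bar Y)/\delta$, which is bounded by $L/\delta$. Call the output $F$ and set
$$Z=\Pi\bar Y+\delta F .$$
Then $|Z|\le\frac54+\frac1{24}\le\frac43$, and the bound on $n$ follows from Lemma 7. Moreover
$$\mathbb EZ=\vartheta m+(1-\vartheta)p,\qquad \vartheta=\chi\big((m-p)/\delta\big)\in[0,1].$$

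If $|m|\le5/4$, then $\Pi m=m$. Hence $\vartheta=1$ and $\mathbb EZ=m$.

If $|m|>5/4$, both $m$ and $p$ have component at least $\frac54-\delta>\frac76$ in the direction of $m$. Then $|\mathbb EY|$ and $|\mathbb EZ|$ both exceed $7/6$. This proves (6). ∎

## 4. The cascade

All random choices below are given by Borel kernels. The cascades can therefore be realized on one probability space, jointly measurably in $z$ and the sample point. An infinite tree is given the value $0$. The sampled positions have densities, so they almost surely avoid $\{h=\infty\}$.

We use the following consequence of the conditional Minkowski inequality. If $n$ is $\mathcal G$-measurable and $\mathbb E(N_i^q\mid\mathcal G)\le s^q$ for all $i\le n$, then
$$\Big\|\sum_{i\le n}N_i\Big\|_q\le s\,\|n\|_q .\tag{7}$$

### 4.1 One slab

Let $S$ be a slab on which $k*(1_Sh^2)\le\kappa h$, where $\kappa\le1/4$. Let $Z(z)$, $z\in S$, be random vectors with $|Z|\le2(1-2\kappa)$. Define $\Xi(z)$ by choosing one of three alternatives.

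- With probability $1-2\kappa$, return a fresh copy of $Z(z)/(1-2\kappa)$.
- With sub-probability density $2k(z-w)h(w)^2/h(z)$, choose $w\in S$. Generate independent copies $\Xi',\Xi''$ of $\Xi(w)$ and return
$$\frac{Q(z-w)(\Xi',\Xi'')}{2k(z-w)} .$$
- With the remaining probability, return $0$.

The second alternative has probability at most $2\kappa$, so the rule is well defined.

**Lemma 9.** Counting each copy of $Z$ as a leaf, this tree is almost surely finite. If $\kappa=1/6$, its size has $L^q$ norm at most $C_q$. Moreover $|\Xi|\le2$, and $U=h\,\mathbb E\Xi$ is the only function with $|U|\le2h$ satisfying
$$U=h\,\mathbb EZ+B(1_SU)\quad\text{on }S.\tag{8}$$

*Proof.* The tree is dominated by a Galton–Watson tree in which a vertex has two children with probability $2\kappa\le1/2$ and none otherwise. That tree is finite. For $\kappa=1/6$ it is subcritical, and its size has an exponential tail.

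The bound $|\Xi|\le2$ follows by induction from the leaves. Conditioning on the first step, and using the bilinearity of $Q$ and the independence of $\Xi',\Xi''$, gives (8).

Let $V$ solve (8) with $|V|\le2h$. Cut the tree at generation $n$, and give each vertex of that generation the value $V(w)/h(w)$, where $w$ is its position. Call the resulting root value $\Xi^{(n)}$. By induction on $n$, we have $|\Xi^{(n)}|\le2$ and $h\,\mathbb E\Xi^{(n)}=V$. Almost surely $\Xi^{(n)}=\Xi$ for large $n$. Dominated convergence gives $V=U$. ∎

### 4.2 Proof of Theorem 5

Take $\nu=1$. Evaluate $e^{t\Delta}u_0$ exactly and sample $O*g$. By (1) and (3),
$$\bar a\le\theta\pi h+4(1-\theta)\pi^2\frac h{4\pi}=\pi h,\qquad k*(\pi h)^2\le\frac{\pi h}4 .$$
Apply Lemma 9 on $S=D_\infty$ with weight $\pi h$, $\kappa=1/4$ and $Z=A/(\pi h)$. Equation (8) is then (2). Multiplying the cascade by $\pi$ gives the stated normalization. ∎

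### 4.3 Proof of Theorem 1

**Construction.** We define $\Xi$ on $S_1,S_2,\dots$ in turn. Suppose it is defined, with $|\Xi|\le2$, on $P_j=\bigcup_{i<j}S_i$.

For $z\in S_j$ put $\mu(z)=k*(1_{P_j}h^2)(z)$. Draw $w\in P_j$ with density $k(z-w)h(w)^2/\mu(z)$. Generate independent copies $\Xi',\Xi''$ of $\Xi(w)$ and set
$$Y(z)=\frac{A(z)}{h(z)}+\frac{\mu(z)}{h(z)}\,\frac{Q(z-w)(\Xi',\Xi'')}{k(z-w)} .$$
For $j=1$ the second term is omitted. By (M1), $|Y|\le4\Lambda$.

Let $Z(z)$ be the output of Lemma 8 applied to $Y(z)$, with $L=4\Lambda$. Then $|Z|\le\frac43=2(1-2\kappa)$ for $\kappa=\frac16$. By (M2), we may define $\Xi$ on $S_j$ by the rule of §4.1.

No choice that shapes the tree uses a sampled value of the data, so part 1 holds. With $U=h\,\mathbb E\Xi$ we have, on $S_j$,
$$h\,\mathbb EY=a+B(1_{P_j}U),\qquad U=h\,\mathbb EZ+B(1_{S_j}U).\tag{9}$$

**Size.** Let $s_j$ be the supremum of $\|N(z)\|_q$ over the first $j$ slabs, and put $s_0=1$. Apply (7) to the tree inside $S_j$ and to the copies of $Y$ used at each of its leaves. Lemmas 8 and 9 give $s_j\le C_q\Lambda^4s_{j-1}$. This proves part 2.

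**A dominated solution is represented.** Let $u$ be a solution with $|u|\le h$, and suppose inductively that $U=u$ on $P_j$. By (2) and (9),
$$h\,\mathbb EY=u-B(1_{S_j}u)\quad\text{on }S_j .$$
By (M2), $|\mathbb EY|\le7/6$. Hence $\mathbb EZ=\mathbb EY$ by (6). So $u$ solves (8) on $S_j$, and Lemma 9 gives $U=u$ there.

Thus $u=U$ on $D_T$. In particular $u$ is unique and $|\mathbb E\Xi|\le1$.

**The converse.** Suppose $|U|\le h$. The second identity in (9) and (M2) give $|\mathbb EZ|\le7/6$. By (6), $\mathbb EZ=\mathbb EY$. The two identities in (9) now give $U=a+B(U)$. ∎

## 5. Majorants: proof of Corollary 2

**(a)** By (4), $k*1_S\le8\sqrt{\tau/\pi}$ on a slab $S$ of duration $\tau$. Thus $h\equiv M$ is a majorant with
$$\tau=\frac{\pi}{(48M)^2},\qquad J=\lceil T/\tau\rceil,\qquad \Lambda=1+\frac{\sup\bar a}M+8M\sqrt{T/\pi}.\tag{10}$$

**(b)** Put $H=(1+|x|+\sqrt t)^{-2}$ and $p_\rho(y)=\rho(\rho+|y|)^{-4}$. For $d,\rho>0$,
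$$\int p_\rho(y)\,(d+|x-y|)^{-2}dy\le C(d+\rho+|x|)^{-2}.$$
Indeed, the integral is at most $Cd^{-2}$ because $\|p_\rho\|_1$ is constant. It is at most $C\rho^{-2}$ by rearrangement. It is at most $C|x|^{-2}$ by splitting at $|x-y|=|x|/2$ and using $p_\rho(y)\le|y|^{-3}$.

Since $\Gamma\le Cp_{\sqrt s}$ and $k\le Cs^{-1/2}p_{\sqrt s}$, we obtain $\bar a\le CbH$ and
$$\int k(y,t-s)H(x-y,s)\,dy\le C(t-s)^{-1/2}H(x,t).$$

Let $\omega(s)\ge0$ be bounded, with $\sqrt s\,\omega(s)\to0$ as $s\to\infty$. On a slab $S=\mathbb R^3\times I$ it follows that
$$k*(1_S\,\omega H)\le C\eta(I)H,\qquad k*(1_S\,\omega)\le C\eta(I),\tag{11}$$
where
$$\eta(I)=\min\Big(2|I|^{1/2}\sup\omega,\ \pi\sup_{s\in I}\sqrt s\,\omega(s)\Big).$$
Here $\eta((0,\infty))<\infty$, and $(0,\infty)$ splits into finitely many intervals on which $\eta$ is as small as we wish. Taking $\omega=M(1+\sqrt s)^{-2}$ shows that $MH$ is a majorant.

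Now suppose $T^*=\infty$. Since $u_0\in L^3\cap L^\infty$, the solution $u$ is Kato's solution in $C([0,\infty);L^3)$. Gallagher, Iftimie and Planchon [GIP] proved that every such global solution satisfies $\|u(t)\|_3\to0$. Kato's small-data estimate [K] then gives $\|u(2t)\|_\infty\le Ct^{-1/2}\|u(t)\|_3$ for large $t$.

We may therefore use $\omega(s)=\|u(s)\|_\infty$ in (11). Choose slabs with $C\eta\le1/2$. If $|u|/H$ is bounded on the slabs before $S_j$, then
$$|u|\le C_jH+k*(1_{S_j}\omega|u|)\quad\text{on }S_j .$$
Since $u$ is bounded, iterating this inequality gives $|u|\le2C_jH$ on $S_j$. There are finitely many slabs, so $|u|\le MH$ for large $M$.

**(c)** By (4), $k\in L^{5/4,\infty}(\mathbb R^4)$. The weak Young inequality gives $\|k*\varphi^2\|_5\le C_0\|\varphi\|_5^2$.

Put $\eta=1/(28C_0)$ and $f=|u|+\bar a+f_0$, where $f_0>0$ and $\|f_0\|_5\le1$. Split $D_T$ into $J\le1+(\|f\|_5/\eta)^5$ slabs with $\|f\|_{L^5(S_j)}\le\eta$. For $\varphi\ge0$ define
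$$\mathcal F(\varphi)=f+6\sum_j1_{S_j}\,k*(1_{S_j}\varphi^2)+J^{-1}k*\varphi^2 .$$
If $\|\varphi\|_{L^5(S_j)}\le2\eta$ for all $j$, then
$$\|\mathcal F(\varphi)\|_{L^5(S_j)}\le\eta+24C_0\eta^2+4C_0J^{-3/5}\eta^2\le2\eta .$$
The iterates $\mathcal F^n(0)$ therefore increase to a function $h\in L^5$ with $h=\mathcal F(h)$. This identity gives $|u|\le h$, (M2), and (M1) with $\Lambda=J$. If (2) holds only almost everywhere, set $h=\infty$ on a Borel null set containing the exceptional points. ∎

## 6. Proof of Theorem 3

Fix $t$. We may assume $b\ge1$ and $\sigma\le1/2$. Constants in this section may depend on $t,b,\sigma$.

For $\ell=1,2,\dots$ put $M_\ell=12b\ell$. Let $\Xi_\ell$ be the cascade of Theorem 1 for $h\equiv M_\ell$ on $D_t$, with the parameters (10) and with $b$ in place of $\sup\bar a$. Then $J\le C\ell^2$ and $\Lambda\le C\ell$, so its size has $L^q$ norm at most
$$\exp\big(C_q\ell^2\log(2\ell)\big).\tag{12}$$

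Call $\ell$ *good* if $t<T^*$ and $|u|\le M_\ell$ on $D_t$, and *bad* otherwise. For good $\ell$ we have $u=M_\ell\,\mathbb E\Xi_\ell$ on $D_t$. We will detect bad levels by a statistical test and then cancel the error of the test exactly.

### 6.1 Bad levels are visible on a finite set

**Lemma 10.** There is a set $G_\ell\subset D_t$, depending only on $t,b,\sigma,\ell$, with $\#G_\ell\le e^{C\ell^2}$, such that $\max_{G_\ell}|\mathbb E\Xi_\ell|\ge3/4$ whenever $\ell$ is bad.

*Proof.* Write $M=M_\ell$. We first prove two estimates for any solution with $|u|\le M$ on some $D_{t'}$, $t'\le t$.

*Decay.* Let $\rho(x)=(1+|x|)^{-\sigma}$, so that $\rho(x-y)\le(1+|y|^{1/2})\rho(x)$. By (4),
$$\int k(y,s)(1+|y|^{1/2})\,dy\le Cs^{-1/2}\qquad(s\le t).$$
Hence, for a suitable $\lambda=CM^2$, both $f=e^{\lambda s}$ and $f=e^{\lambda s}\rho(x)$ satisfy $M\,k*f\le f/2$ on $D_t$.

Iterating $|u|\le b\rho+M\,k*|u|$ gives $|u|\le2be^{\lambda s}\rho$. Therefore $|B(u)|\le be^{\lambda t}\rho$, and
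$$|B(u)(x,s)|\le b\qquad\text{for }|x|\ge R:=e^{\lambda t/\sigma}.\tag{13}$$

*Continuity.* We have $Q(\cdot,s)=e^{s\Delta/2}Q(\cdot,s/2)$ and $\partial_sQ=\Delta Q$. By (4), $\|\nabla Q(\cdot,s)\|_1\le Cs^{-1}$ and $\|\partial_sQ(\cdot,s)\|_1\le Cs^{-3/2}$. Thus, for $|y|\le\delta\le1$ and $0\le\tau\le\delta^2$,
$$\|Q(\cdot+y,s+\tau)-Q(\cdot,s)\|_1\le Cs^{-1/2}\min(1,\delta/\sqrt s)\le C\delta^{1/2}s^{-3/4}.$$
Also $\int_0^{\delta^2}\|Q(\cdot,s)\|_1ds\le C\delta$. With $B(u)(\cdot,0)=0$, we conclude that
$$|B(u)(x,s)-B(u)(x',s')|\le CM^2\delta^{1/2}\quad\text{if }|x-x'|\le\delta,\ |s-s'|\le\delta^2.\tag{14}$$

Choose $\delta=cM^{-4}$ so that the right side of (14) is at most $b/2$. Define
$$G_\ell=\{(x,s)\in\delta\mathbb Z^3\times\delta^2\mathbb Z:\ |x|\le R+1,\ 0<s\le t\}.$$
Then $\#G_\ell\le e^{C\ell^2}$.

Now let $\ell$ be bad. The function $m(s)=\sup_{D_s}|B(u)|$ is continuous on $(0,T^*)$, by (14) applied with local bounds for $u$. It tends to $0$ as $s\downarrow0$, and to $\infty$ as $s\uparrow T^*$ if $T^*<\infty$.

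Since $|a|\le b$ and $\ell$ is bad, either $t\ge T^*$ or $m(t)>M-b$. In both cases there is $t'\le t$ with $t'<T^*$ and $m(t')=M-b$. Then $|u|\le M$ on $D_{t'}$.

Choose a point of $D_{t'}$ where $|B(u)|\ge M-3b/2$. By (13), it has $|x|<R$. Round its position to the nearest lattice point and round its time down. By (14), the resulting point $z$ has $|B(u)(z)|\ge M-2b>0$. Its time is therefore positive, so $z\in G_\ell\cap D_{t'}$. Moreover
$$|u(z)|\ge M-3b\ge\tfrac34M .$$

The cascade at $z$ involves only earlier times. Theorem 1 on $D_{t'}$ therefore gives $M\,\mathbb E\Xi_\ell(z)=u(z)$. ∎

### 6.2 The test and its correction

At each point of $G_\ell$, average $\lceil C\ell^3\rceil$ independent copies of $\Xi_\ell$. Let $I_\ell=1$ if some average has norm greater than $1/2$, and $I_\ell=0$ otherwise.

By Hoeffding's inequality and a union bound, we can choose $C$ so that all averages are at distance less than $1/4$ from their means, except with probability $e^{-\ell^3}$. Put $p_\ell=\mathbb P(I_\ell=1)$. By Lemma 10 and Theorem 1,
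$$\begin{aligned}p_\ell&\ge1-e^{-\ell^3}>\tfrac12&&\text{if $\ell$ is bad},\\ p_\ell&\le e^{-\ell^3}&&\text{if $t<T^*$ and $|u|\le M_\ell/4$ on $D_t$}.\end{aligned}\tag{15}$$

Fix $\psi\in C_c^\infty(\mathbb R)$ with $\psi(p)=1/p$ on $[\frac12,1]$. Apply Lemma 7 to fresh copies of $I_\ell$. This gives $F_\ell$, independent of $I_\ell$, with $\mathbb EF_\ell=\psi(p_\ell)$ and $|F_\ell|\le C_\psi$. Put
$$W_\ell=I_\ell F_\ell,\qquad c_\ell=\mathbb EW_\ell=p_\ell\,\psi(p_\ell).$$
By (15), $c_\ell=1$ for every bad $\ell$.

Run independent rounds $\ell=1,2,\dots$. Round $\ell$ generates $I_\ell$, $F_\ell$ and one further independent copy of $\Xi_\ell(x,t)$. Stop after round $L=\inf\{\ell:I_\ell=0\}$ and return
$$X=\sum_{\ell=1}^{L}W_1\cdots W_{\ell-1}(1-W_\ell)\,M_\ell\,\Xi_\ell(x,t).\tag{16}$$
This is a cascade, with round $\ell+1$ a child of round $\ell$ when $I_\ell=1$. Since $W_L=0$, the sum may be extended over all $\ell$.

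**Case $t\ge T^*$.** Every level is bad. By (15),
$$\mathbb P(L=\infty)\ge1-\sum_{\ell\ge1}e^{-\ell^3}>\tfrac12 .$$

**Case $t<T^*$.** The second line of (15) holds for all $\ell\ge\ell_0$, for some $\ell_0$. So $\mathbb P(L\ge\ell)\le e^{-(\ell-1)^3}$ for $\ell>\ell_0$.

The $\ell$-th term of (16) is bounded by $C^\ell1_{\{L\ge\ell\}}$. The size of round $\ell$ is independent of the event $\{L\ge\ell\}$. By (7), Lemma 7 and the bound on $\#G_\ell$, it satisfies an estimate of the form (12). Hence, uniformly in $x$,
$$\|X\|_q+\|N\|_q\le\sum_{\ell\ge1}\mathbb P(L\ge\ell)^{1/q}\exp\big(C_q\ell^2\log(2\ell)\big)<\infty .$$

We may thus take expectations term by term in (16). Bad levels contribute zero, because $1-c_\ell=0$. Good levels have $M_\ell\,\mathbb E\Xi_\ell(x,t)=u(x,t)$. Therefore
$$\mathbb EX=u(x,t)\sum_{\ell\ge1}c_1\cdots c_{\ell-1}(1-c_\ell)=u(x,t)\Big(1-\lim_{\ell\to\infty}c_1\cdots c_\ell\Big).$$
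The limit is zero because $c_\ell\to0$. So $\mathbb EX=u(x,t)$. ∎

## 7. Proof of Theorem 4

By the Navier–Stokes scaling, we may take $M=1$ and $T\ge1$.

### 7.1 Upper bound

Use the construction of §4.3 with $h\equiv1$ and the slabs of (10), but change $Y$ as follows. For $(x,t)\in S_j$ put $r=t-t_{j-1}$. Let $\zeta$ be a standard Gaussian vector, and let $s$ be independent and uniform on $(0,r)$. With $\Xi(\cdot,0)=u_0$, set
$$Y=\Xi\big(x+\sqrt{2r}\,\zeta,\ t_{j-1}\big)+r\,g\big(x+\sqrt{2s}\,\zeta,\ t-s\big).$$
Then $|Y|\le3$.

If $\mathbb E\Xi=u$ at time $t_{j-1}$, the semigroup property gives $\mathbb EY=u-B(1_{S_j}u)$ on $S_j$. As in §4.3, Lemmas 8 and 9 then give $\mathbb E\Xi=u$ on $S_j$.

Lemma 8 is now used with $L=3$, so $\mathbb EN\le C^J\le e^{C'T}$. Each vertex reads at most two values of the data.

### 7.2 Lower bound

We use the instability of Kolmogorov flow (Meshalkin–Sinai [MeS], Yudovich [Yu]). For some $\gamma>0$, the Navier–Stokes equations linearized at $(\gamma\sin x_2,0,0)$ have a solution $e^{\lambda t}\phi(x)$ with $\operatorname{Re}\lambda>0$. Here $\phi\ne0$ is smooth, periodic and divergence free, and the pressure is periodic.

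Rescale and translate this flow to obtain a steady solution $U$ with force $g_*=-\Delta U$, and normalize $\phi$, so that
$$|U|\le\tfrac12,\qquad|g_*|\le\tfrac12,\qquad|\phi(0)|=\sup|\phi|=\tfrac12 .$$
The rescaled eigenvalue $\lambda$ is an absolute constant. Either the real or the imaginary part of $e^{\lambda(t-1)}\phi$ is a real linearized solution $v$ with
$$|v|\le\tfrac12\ \text{ for }t\le1,\qquad|v(0,T)|\ge\tfrac14e^{\operatorname{Re}\lambda\,(T-1)} .$$

Split $(0,1]$ into $n$ intervals of length $1/n$. For one of them, $I$, consider the data $u_0=U$ and $g_I=g_*+1_I(t)v$. Note that $|g_I|\le1$. Let $a_I$ be the corresponding linear term in (2).

Put $\vartheta(t)=|I\cap(0,t)|\le1/n$ and $V=U+\vartheta v$. The linearized equation gives
$$V=a_I+B(V)-B(\vartheta v),\qquad|B(\vartheta v)|\le C_Tn^{-2}\ \text{ on }D_T .$$
For large $n$ we have $|V|\le3/4$ on $D_T$. As long as the true solution $u_I$ satisfies $|u_I|\le1$, (4) gives
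$$\|(u_I-V)(t)\|_\infty\le C_Tn^{-2}+C\int_0^t(t-s)^{-1/2}\|(u_I-V)(s)\|_\infty\,ds .$$
The singular Gronwall inequality and a continuity argument show that, for large $n$, the solution $u_I$ exists on $D_T$ and $|u_I-V|\le C_T'n^{-2}$. Hence $(U,g_I)\in\mathcal C(1,T)$ and, uniformly in $I$,
$$u_I(0,T)-U(0)=\frac{v(0,T)}n+O_T(n^{-2}).\tag{17}$$

Take any admissible procedure, and let $N$ be its number of readings on the data $(U,g_*)$. For at least one interval $I$, the probability that it reads the force at a time in $I$ is at most $\mathbb EN/n$.

Run the procedure on $(U,g_*)$ and on $(U,g_I)$ with the same randomness. The two outputs agree outside that event, and they always differ by at most $4$. Thus
$$|u_I(0,T)-U(0)|\le\frac{4\,\mathbb EN}n .$$
Combine this with (17) and let $n\to\infty$. We obtain
$$\mathbb EN\ge\tfrac14|v(0,T)|\ge\tfrac1{16}e^{\operatorname{Re}\lambda\,(T-1)} .\qquad∎$$

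## References

[B] R. Bhattacharya, L. Chen, S. Dobson, R. Guenther, C. Orum, M. Ossiander, E. Thomann, E. Waymire, *Majorizing kernels and stochastic cascades with applications to incompressible Navier–Stokes equations*, Trans. Amer. Math. Soc. 355 (2003).

[BPRF] A. Beskos, O. Papaspiliopoulos, G. Roberts, P. Fearnhead, *Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes*, J. R. Stat. Soc. B 68 (2006).

[BRT] D. Blömker, M. Romito, R. Tribe, *A probabilistic representation for the solutions to some non-linear PDEs using pruned branching trees*, Ann. Inst. H. Poincaré Probab. Statist. 43 (2007); arXiv:math/0505449.

[CI] P. Constantin, G. Iyer, *A stochastic Lagrangian representation of the three-dimensional incompressible Navier–Stokes equations*, Comm. Pure Appl. Math. 61 (2008).

[DPT] R. Dascaliuc, T. N. Pham, E. Thomann, *On Le Jan–Sznitman's stochastic approach to the Navier–Stokes equations*, arXiv:1910.05500.

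[GIP] I. Gallagher, D. Iftimie, F. Planchon, *Asymptotics and stability for global solutions to the Navier–Stokes equations*, Ann. Inst. Fourier 53 (2003).

[K] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984).

[KO] M. Keane, G. O'Brien, *A Bernoulli factory*, ACM Trans. Model. Comput. Simul. 4 (1994).

[KT] H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).

[LeR] Z. Lei, X. Ren, *A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing*, arXiv:2611.41379.

[LR] P. G. Lemarié-Rieusset, *Sobolev multipliers, maximal functions and parabolic equations with a quadratic nonlinearity*, J. Funct. Anal. 274 (2018).

[LS] Y. Le Jan, A.-S. Sznitman, *Stochastic cascades and 3-dimensional Navier–Stokes equations*, Probab. Theory Related Fields 109 (1997).

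[MeS] L. Meshalkin, Ya. Sinai, *Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid*, J. Appl. Math. Mech. 25 (1961).

[MS] S. Montgomery-Smith, *Finite time blow up for a Navier–Stokes like equation*, Proc. Amer. Math. Soc. 129 (2001).

[NP] Ş. Nacu, Y. Peres, *Fast simulation of new coins from old*, Ann. Appl. Probab. 15 (2005).

[O] M. Ossiander, *A probabilistic representation of solutions of the incompressible Navier–Stokes equations in $\mathbb R^3$*, Probab. Theory Related Fields 133 (2005); arXiv:math/0412034.

[WBC] K. Wan, M. Berta, E. Campbell, *Randomized quantum algorithm for statistical phase estimation*, Phys. Rev. Lett. 129 (2022).

[Y] D. Yaacoub et al., *Branching paths statistics for confined flows: addressing Navier–Stokes nonlinear transport*, arXiv:2604.01292.

[Yu] V. Yudovich, *Example of the generation of a secondary stationary or periodic flow when there is loss of stability of the laminar flow of a viscous incompressible fluid*, J. Appl. Math. Mech. 29 (1965).
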